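\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Hc}{\mathcal{H}_\infty}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Atomic decomposition in every dimension]{An atomic decomposition of metric currents without boundary in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $k$-dimensional metric current of finite mass and without boundary is an absolutely convergent sum of atoms, whose total mass is at most $1+\epsilon$ times its own. The only geometric assumption on the ambient space is a coning inequality in dimensions below $k$. In this generality, the mass that an atom gives to a set is bounded by a power of the Hausdorff content of the set, and an example shows that the power cannot always be taken to be one. In Banach spaces, and for integral cycles in proper Hadamard spaces, the atoms satisfy the full $k$-dimensional Morrey bound, with a constant depending only on $k$ and $\epsilon$. We deduce maximal and trace inequalities, with the optimal range of exponents, for $k$-cycles in an arbitrary complete separable metric space.
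\end{abstract}

\maketitle

\section{Introduction}

An atomic decomposition reduces an estimate on a whole function space to an estimate on one well-behaved element. In the Hardy space such an element meets three requirements: it lives in a ball, its size is controlled by the radius of that ball, and it has mean zero \cite{CW}. Hernandez and Spector \cite{HS} found that divergence free measures on $\R^n$ can be analysed in the same way, with closed curves of bounded Morrey norm as atoms. Chen, Goodman, Hernandez and Spector \cite{CGHS} extended this to one-dimensional currents without boundary in any complete separable geodesic space, with an arbitrarily small loss of mass.

Both results start from the representation of a one-dimensional current by curves \cite{Smi,PS}. That representation has no counterpart in higher dimensions: for $k\ge2$, Schioppa \cite{Sch} constructed normal $k$-currents in $\R^{k+2}$ with purely $2$-unrectifiable support. A general metric space also lacks the usual tools of Hardy space theory, since it has no doubling property, no Whitney cubes and no convolution. Here we prove an atomic decomposition for metric currents without boundary of every dimension, by a surgery that needs none of these.

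\subsection{Main results}

Throughout, $E$ is a complete separable metric space, $B(x,r)$ is a closed ball, and $k\ge1$. Currents are those of Ambrosio and Kirchheim \cite{AK}. We write $\|T\|$ for the mass measure of $T$ and $\M(T)$ for its mass.

We work either with normal currents or with integral currents. Fix one of these two classes and call its members \emph{chains}. A \emph{$j$-cycle} is a $j$-dimensional chain $Z$ with $\partial Z=0$, or with $Z(1)=0$ if $j=0$. In the normal class, every current of positive dimension with finite mass and no boundary is a cycle.

\begin{definition}\label{def:coning}
The space $E$ has \emph{cones below dimension $k$}, with constant $c\ge1$, if the following holds for $0\le j<k$. Every $j$-cycle $Z$ supported in a ball $B(x,r)$ is the boundary of a chain $S$ with
\[
\spt S\subset B(x,cr),\qquad \M(S)\le cr\,\M(Z).
\]
\end{definition}

For $k=1$ this holds in every geodesic space. It holds for all $k$, with $c$ depending only on $k$, in Banach spaces, in Hadamard (complete CAT(0)) spaces and in injective metric spaces; see Section~\ref{sec:cones}.

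The Hausdorff content $\Hc^j(A)$ is the infimum of $\sum r_i^j$ over all countable covers of $A$ by balls of radii $r_i>0$.

\begin{definition}
A \emph{$(\gamma,\Lambda)$-atom} is a $k$-current $a$ with $\partial a=0$ and $\M(a)\le1$, which is supported in a ball of some radius $\rho$ and satisfies
\begin{equation}\label{eq:size}
\|a\|(A)\le\Lambda\left(\frac{\Hc^k(A)}{\rho^k}\right)^{\gamma}\quad\text{for all Borel sets }A.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $E$ has cones below dimension $k$ with constant $c$. There is $\gamma=\gamma(k,c)\in(0,1]$, and for each $\epsilon>0$ there is $\Lambda=\Lambda(k,c,\epsilon)$, such that every $k$-cycle $T$ can be written as
\begin{equation}\label{eq:main}
T=\sum_i\lambda_ia_i,\qquad \lambda_i>0,\qquad \sum_i\lambda_i\le(1+\epsilon)\M(T),
\end{equation}
where the $a_i$ are $(\gamma,\Lambda)$-atoms. The sum converges in mass. In the integral class, each term $\lambda_ia_i$ is an integral cycle.
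\end{theorem}

For $\gamma=1$, condition \eqref{eq:size} is equivalent to the Morrey bound
\begin{equation}\label{eq:morrey}
\|a\|(B(y,r))\le\Lambda\,(r/\rho)^k\quad\text{for all }y\in E,\ r>0 .
\end{equation}
We obtain this bound in two settings.

\begin{theorem}\label{thm:morrey}
Suppose that either
\begin{enumerate}
\item[(a)] $E$ is a separable Banach space and chains are normal currents, or
\item[(b)] $E$ is a proper Hadamard space and chains are integral currents.
\end{enumerate}
Then Theorem~\ref{thm:main} holds with $\gamma=1$, and with $\Lambda$ depending only on $k$ and $\epsilon$.
\end{theorem}

Every separable metric space embeds isometrically in a separable Banach space. So part (a) decomposes every cycle in every such space, provided that the atoms may lie in the larger space. This gives estimates that need no geometric hypothesis at all. For a $k$-current $T$, put
\[
F_T(x,r)=\sup|T(f,\pi_1,\dots,\pi_k)|.
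\]
The supremum is over $1$-Lipschitz functions $\pi_i$ and over functions $f$ that vanish outside $B(x,r)$ and satisfy $|f|\le1$ and $\Lip f\le1/r$. For a Borel measure $\nu$, put $\|\nu\|_{\mathcal M^s}=\sup_{x,r}r^{-s}\nu(B(x,r))$.

\begin{corollary}\label{cor:trace}
Let $T$ be a $k$-current of finite mass with $\partial T=0$ in any complete separable metric space $E$. For every Borel measure $\nu$ on $E$ and every $0<s<k$,
\begin{align}
\int_E\sup_{r>0}\frac{F_T(x,r)}{r^k}\,d\nu(x)&\le C(k)\,\M(T)\,\|\nu\|_{\mathcal M^k},\label{eq:maximal}\\
\int_E\int_0^\infty\frac{F_T(x,r)}{r^s}\,\frac{dr}{r}\,d\nu(x)&\le C(k,s)\,\M(T)\,\|\nu\|_{\mathcal M^s}.\label{eq:trace}
\end{align}
The integrals may be read as upper integrals.
\end{corollary}

\subsection{Discussion}

\subsubsection{The atoms of the decomposition}
The atoms have the three classical properties. They are supported in balls, their size is limited by \eqref{eq:size}, and their cancellation is the identity $\partial a=0$. Conversely, any sum of atoms with summable coefficients has no boundary and has mass at most $\sum|\lambda_i|$. The decomposition therefore characterizes the currents of finite mass without boundary, and it recovers their mass up to the factor $1+\epsilon$.

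An atom need not be a surface, and Schioppa's example shows that surfaces would not suffice. This freedom is also the reason why \eqref{eq:main} can be a series converging in mass, whereas the decomposition into curves in \cite{CGHS} is necessarily a weak limit of sums.

\subsubsection{Interpreting the size condition}
A function $g$ with $\|g\|_{L^q}\le1$ satisfies $\int_A|g|\le|A|^{1-1/q}$. So atoms with $\gamma<1$ play the role of $L^q$-atoms, and atoms with $\gamma=1$ that of $L^\infty$-atoms. In the Hardy space the two kinds generate the same space. For currents they need not. In Appendix~\ref{app} we give, for each $k\ge2$, a compact space that satisfies the hypothesis of Theorem~\ref{thm:main} and carries a non-zero $k$-cycle, but no non-zero atom with $\gamma=1$.

For $k=1$ the theorem of \cite{CGHS} remains more precise than ours. It gives $\gamma=1$ in every geodesic space, with curves as atoms and with $\Lambda$ of order $\epsilon^{-2}$. Our constant $\Lambda$ is effective, but it grows much faster as $\epsilon\to0$. We do not know whether one can take $\gamma=1$ for integral cycles in Banach spaces.

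\subsubsection{Potential estimates and dimension stability}
In $\R^n$, the inner integral in \eqref{eq:trace} dominates the Riesz potential $I_{n-s}T$. So \eqref{eq:trace} is a trace inequality for $I_\alpha T$ in the range $n-k<\alpha<n$. For $k=n-1$ the estimates of Corollary~\ref{cor:trace} go back to Adams \cite{Ada}. For $k=1$, the trace inequality is due to Rai\c{t}\u{a}, Spector and Stolyarov \cite{RSS}. The maximal inequality for $k=1$ belongs to the theory of dimension stable spaces of Spector and Stolyarov \cite{SS}, from which we take the way of estimating a single atom. A round $k$-sphere, with $\nu$ its area measure, shows that \eqref{eq:trace} fails at $s=k$.

For related potential estimates on compact manifolds see \cite{GHS}. For bounds on thin sets under first-order constraints in $\R^n$ see \cite{DGPR}. In Corollary~\ref{cor:trace} the space need not be doubling or finite-dimensional, and the constants do not depend on it.

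\subsubsection{Overview of the proof}
For each density $\theta$ we measure how much of the mass of $T$ exceeds that density, by the \emph{excess}
\[
e(T,\theta)=\sup_A\big(\|T\|(A)-\theta\,\Hc^k(A)\big).
\]
Call $\theta$ a gap if $e(T,2\theta)$ is almost as large as $e(T,\theta)$. The main point is that at a gap, the dense part of $T$ is almost a cycle by itself. It can then be removed, in pieces supported in small balls, at almost no cost in mass. Between gaps the excess decays geometrically. We therefore lower $\theta$ until we meet a gap, cut, and repeat. This proves the Surgery Lemma of Section~\ref{sec:surgery}, whose pieces are atoms up to a small excess. Section~\ref{sec:trunc} removes that excess, and Section~\ref{sec:proof} completes the proofs.

Several ingredients have older sources. Iterated cutting is the strategy of \cite{HS,CGHS}, and Young \cite{You} used a decomposition into regular pieces for cellular cycles modulo an integer. Choosing spheres by a density ratio, and closing the cuts by induction on the dimension, comes from the proofs of the isoperimetric inequality in \cite{Gro,AK,Wen05}. The principle that small Hausdorff content makes filling easy appears in \cite{LLNR}. The step from the absence of gaps to a power decay is the mechanism of Gehring's lemma \cite{Geh}. In Hadamard spaces we use a weighted version of the flat norm minimization studied in \cite{MV}.

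\section{Preliminaries}

\subsection{Metric currents}
We use the following facts from \cite{AK}.

\begin{enumerate}
\item[(F1)] Currents of finite mass form a Banach space under $\M$. One has $\|S+T\|\le\|S\|+\|T\|$ and $\|T\res A\|=\|T\|\res A$. A limit in mass of cycles is a cycle, in either class.
\item[(F2)] If $\phi$ is $L$-Lipschitz and $T$ is a $k$-current, then $\|\phi_\#T\|\le L^k\phi_\#\|T\|$. The current $\phi_\#(T\res A)$ depends only on the restriction of $\phi$ to $A$.
\item[(F3)] If $T$ is a normal $k$-current, then $\|T\|$ vanishes on Borel sets with $\Hc^k=0$ \cite[Theorem 3.9]{AK}.
\item[(F4)] Let $T$ be a chain of positive dimension and let $u$ be Lipschitz. For almost every $t$, the current $T\res\{u\le t\}$ and the slice
\[
\langle T,u,t\rangle=\partial(T\res\{u\le t\})-(\partial T)\res\{u\le t\}
\]
are chains, and the slice is supported in $\{u=t\}$. For all Borel sets $A$,
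\[
\int\|\langle T,u,t\rangle\|(A)\,dt\le\Lip(u)\,\|T\|(A)
\]
\cite[Theorems 5.6 and 5.7]{AK}.
\item[(F5)] A sequence of integral currents in a fixed compact set, with bounded masses and bounded boundary masses, has a subsequence that converges weakly to an integral current \cite[Theorems 5.2 and 8.5]{AK}. The mass of an open set is lower semicontinuous under weak convergence.
\end{enumerate}

We also use the basic covering lemma. Any family of balls with bounded radii contains a countable disjoint subfamily such that each ball of the family meets a selected ball of at least half its radius.

\subsection{Cones}\label{sec:cones}
Suppose that a homotopy contracts a set to a point, is $L$-Lipschitz at each time, and moves points at speed at most $Lr$. Then it gives each $j$-cycle $Z$ in that set a filling of mass at most $C(j,L)\,r\,\M(Z)$; see \cite[Section 10]{AK} and \cite[Section 2]{Wen05}. Contraction along geodesics gives the examples listed after Definition~\ref{def:coning}.

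In a Hadamard space the constant is sharp. A compactly supported integral $j$-cycle $Z$ in $B(x,r)$ bounds an integral current $S$ in $B(x,r)$ with
\begin{equation}\label{eq:sharpcone}
\M(S)\le\frac{r}{j+1}\,\M(Z).
\end{equation}
See \cite[Theorem 4.1]{Wen06}; for $j=0$ this is immediate.

In a geodesic space, an integral $0$-cycle in $B(x,r)$ is filled by geodesics from $x$. For a real $0$-cycle $Z$, choose Borel maps $p_n$ from the ball to countable subsets of it, with $p_0\equiv x$ and $d(p_n(y),y)\le2^{-n}r$. Join $p_n(y)$ to $p_{n+1}(y)$ by a geodesic, integrate against $Z$, and sum over $n$. This gives $c=3$.

\subsection{The excess}
For a $k$-current $T$ of finite mass and $\theta>0$, let
\[
e(T,\theta)=\sup\big\{\|T\|(A)-\theta\,\Hc^k(A):A\text{ Borel}\big\}.
\]
This is a non-increasing function of $\theta$ with values in $[0,\M(T)]$.

\begin{lemma}\label{lem:excess}
The excess has the following properties.
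\begin{enumerate}
\item $e(T+J,\theta)\le e(T,\theta)+\M(J)$.
\item If $A_1,\dots,A_n$ are disjoint Borel sets, then $\sum_ie(T\res A_i,\theta)\le e(T,\theta)$.
\item $e(T,\theta)\to\M(T)$ as $\theta\to0$.
\item If $T$ is normal, then $e(T,\theta)\to0$ as $\theta\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (F1). For (2), test $T\res A_i$ on a subset of $A_i$, test $T$ on the union of these subsets, and use the subadditivity of content. For (3), test on large balls.

If (4) fails, there are $\eta>0$ and sets $A_n$ with $\|T\|(A_n)\ge\eta$ and $\Hc^k(A_n)\le2^{-n}\M(T)$. Then $\limsup A_n$ has content zero and mass at least $\eta$, contrary to (F3).
\end{proof}

\section{The Surgery Lemma}\label{sec:surgery}

From now until the proof of Corollary~\ref{cor:trace}, the space $E$ has cones below dimension $k$ with constant $c$. All constants may depend on $k$ and $c$, but not otherwise on $E$.

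\begin{lemma}[Surgery]\label{lem:surgery}
For each $\epsilon\in(0,1)$ there is $\Theta\ge1$ with the following property. Every $k$-cycle $T$ is a sum $T=\sum_ib_i$, convergent in mass, of $k$-cycles $b_i$ supported in balls of radii $\rho_i>0$. Moreover, there are numbers $\theta_i>0$ such that
\begin{enumerate}
\item $\sum_i\M(b_i)\le(1+\epsilon)\M(T)$;
\item $\sum_i\theta_i\rho_i^k\le\Theta\,\M(T)$;
\item $\sum_ie(b_i,\theta_i)\le\epsilon\,\M(T)$.
\end{enumerate}
\end{lemma}

\subsection{Cycles concentrated on thin sets}
The next two lemmas are proved together. The first says that a cycle concentrated on a set of small content has a small filling. The second says that such a concentrated part can be cut out of a larger cycle.

\begin{lemma}[Filling]\label{lem:fill}
Let $0\le j<k$ and $\epsilon\in(0,1)$. There is $\delta\in(0,1)$ with the following property. Let $Z$ be a $j$-cycle supported in $B(x,r)$, and let $\Omega$ be a Borel set with $\Hc^j(\Omega)\le\delta r^j$. Then $Z$ bounds a chain $S$ supported in $B(x,2cr)$ with
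\[
\M(S)\le r\big(\epsilon\,\M(Z)+\delta^{-1}\|Z\|(E\setminus\Omega)\big).
\]
\end{lemma}

\begin{lemma}[Cutting]\label{lem:cut}
Let $1\le j\le k$ and $\epsilon\in(0,1)$. There is $\delta\in(0,1)$ with the following property. Let $T$ be a $j$-cycle, let $\Omega\subset\spt T$ be a Borel set, and let $m,\theta>0$. Suppose that
\begin{gather}
\|T\|(\Omega)\le m,\qquad\theta\,\Hc^j(\Omega)\le\delta m,\label{eq:thin}\\
\|T\|(A\setminus\Omega)\le\delta\big(m+\theta\,\Hc^j(A)\big)\quad\text{for all Borel sets }A.\label{eq:background}
\end{gather}
Then there are finitely many disjoint Borel sets $A_i\subset\Omega$, and $j$-cycles $b_i$ supported in balls $B(x_i,\rho_i)$ with $x_i\in\Omega$, such that
\[
\|T\|\Big(\Omega\setminus\bigcup_iA_i\Big)+\sum_i\M(b_i-T\res A_i)\le\epsilon m,
\qquad
\theta\sum_i\rho_i^j\le(4c)^jm .
\]
\end{lemma}

For $j=0$, Lemma~\ref{lem:fill} holds with $\delta=1/(2c)$. Indeed, $\Hc^0(\Omega)<1$ forces $\Omega$ to be empty, and Definition~\ref{def:coning} applies. The two implications below complete the induction.

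\begin{proof}[Lemma~\ref{lem:fill} in dimension $j-1$ implies Lemma~\ref{lem:cut} in dimension $j$]
We first show that one round of cuts removes a fixed fraction of the concentrated mass.

\smallskip
\noindent\emph{Claim.} For each $\eta\in(0,1)$ there is $\delta(\eta)>0$ such that the following holds with $\delta=\delta(\eta)$. Assume \eqref{eq:thin}. Let $\Omega'\subset\Omega$ be a Borel set, and let $R$ be a current of finite mass such that $T'=T\res\Omega'+R$ is a cycle and
\begin{equation}\label{eq:R}
\|R\|(A)\le\delta\big(m+\theta\,\Hc^j(A)\big)\quad\text{for all Borel sets }A.
\end{equation}
Then there are finitely many disjoint Borel sets $A_i\subset\Omega'$, and cycles $b_i$ supported in balls $B(x_i,4cr_i)$ with $x_i\in\Omega'$, such that $\theta r_i^j\le\|T\|(A_i)$ and
\begin{equation}\label{eq:round}
\sum_i\|T\|(A_i)\ge20^{-j}\|T\|(\Omega')-\eta m,
\qquad
\sum_i\M(b_i-T\res A_i)\le\eta m .
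\end{equation}

\smallskip
Let $\delta_1$ be given by Lemma~\ref{lem:fill} in dimension $j-1$ with $\epsilon_1=\eta/16$. We shall take $\delta$ small in terms of $j$, $\eta$ and $\delta_1$. Put $\nu=\|T\|\res\Omega'$, and cover $\Omega$ by balls $B(y_l,t_l)$ with $\theta\sum_lt_l^j\le2\delta m$.

\smallskip
\emph{Step 1: choice of centres.} For $x\in\Omega'$ let
\[
r(x)=\sup\{r\ge0:\nu(B(x,r))\ge\theta r^j\}.
\]
The supremum is attained, and $r(x)\le(m/\theta)^{1/j}$.

Let $X_0$ be the union of those balls $B(y_l,4t_l)$ whose $\nu$-measure is at most $\theta(8t_l)^j$. Then $\nu(X_0)\le2\cdot8^j\delta m$. If $x\in\Omega'\setminus X_0$ lies in $B(y_l,4t_l)$, then $\nu(B(x,8t_l))>\theta(8t_l)^j$, and so $r(x)\ge8t_l$. This has two consequences for $x\in\Omega'\setminus X_0$. First, $r(x)>0$. Second,
\begin{equation}\label{eq:small}
\text{if $B(y_l,t_l)$ meets $B(x,2r(x))$, then $B(y_l,t_l)\subset B(x,4r(x))$.}
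\end{equation}
Indeed, $t_l>r(x)$ would put $x$ in $B(y_l,4t_l)$ and give $r(x)\ge8t_l$. Hence $t_l\le r(x)$.

By the covering lemma there are points $x_i\in\Omega'\setminus X_0$, with $r_i=r(x_i)$, such that the balls $B(x_i,4r_i)$ are disjoint and the balls $B(x_i,20r_i)$ cover $\Omega'\setminus X_0$. The definition of $r_i$ gives
\[
\theta r_i^j\le\nu(B(x_i,r_i)),\qquad \nu(B(x_i,20r_i))\le20^j\theta r_i^j .
\]
Therefore
\begin{equation}\label{eq:radii}
20^{-j}\big(\nu(E)-\nu(X_0)\big)\le\theta\sum_ir_i^j\le m .
\end{equation}

Write $B_i=B(x_i,2r_i)$, and let $\sigma_i$ be the sum of $t_l^j$ over the balls $B(y_l,t_l)$ that meet $B_i$. By \eqref{eq:small}, each $l$ is counted for at most one $i$. So $\theta\sum_i\sigma_i\le2\delta m$. Call $i$ \emph{good} if $\sigma_i\le\delta_1r_i^j/8$. The other indices contribute at most $16\delta m/\delta_1$ to $\theta\sum r_i^j$. For small $\delta$ we can therefore keep finitely many good indices for which
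\begin{equation}\label{eq:kept}
\theta\sum_ir_i^j\ge20^{-j}\nu(E)-\eta m .
\end{equation}

\smallskip
\emph{Step 2: choice of spheres.} Fix a kept index $i$. For almost every $t\in(r_i,2r_i)$, the current $Z_t=\partial(T'\res B(x_i,t))$ is a $(j-1)$-cycle supported in the sphere $\Sigma_t=\{d(x_i,\cdot)=t\}$.

Let $h(t)$ be the sum of $t_l^{j-1}$ over those $l$ that are counted in $\sigma_i$ and satisfy $|d(x_i,y_l)-t|\le t_l$. Then
\[
\Hc^{j-1}(\Omega\cap\Sigma_t)\le h(t),\qquad\int_{r_i}^{2r_i}h(t)\,dt\le2\sigma_i\le\tfrac14\delta_1r_i^j .
\]
So $\Hc^{j-1}(\Omega\cap\Sigma_t)\le\delta_1t^{j-1}$ on at least three quarters of the interval.

Next let $g(t)=\epsilon_1\M(Z_t)+\delta_1^{-1}\|Z_t\|(E\setminus\Omega)$. Outside $\Omega$ the currents $T'$ and $R$ agree, so (F4) gives
\[
\int_{r_i}^{2r_i}g(t)\,dt\le G_i:=\epsilon_1\|T'\|(B_i)+\delta_1^{-1}\|R\|(B_i).
\]
So $g(t)\le2G_i/r_i$ on at least half of the interval.

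Choose $t$ with both properties. By Lemma~\ref{lem:fill}, applied with the set $\Omega\cap\Sigma_t$, the cycle $Z_t$ bounds a chain $S_i$ in $B(x_i,4cr_i)$ with $\M(S_i)\le tg(t)\le4G_i$. Put
\[
b_i=T'\res B(x_i,t)-S_i,\qquad A_i=\Omega'\cap B(x_i,t).
\]
Then $b_i$ is a cycle, and $\|T\|(A_i)\ge\theta r_i^j$. With \eqref{eq:kept} this gives the first inequality in \eqref{eq:round}.

We also have $\M(b_i-T\res A_i)\le\|R\|(B_i)+4G_i$. The balls $B_i$ are disjoint, so \eqref{eq:R} and \eqref{eq:radii} give $\sum_i\|R\|(B_i)\le(1+2^j)\delta m$. For small $\delta$ it follows that $\sum_i\|T'\|(B_i)\le2m$, and that
\[
\sum_i\M(b_i-T\res A_i)\le8\epsilon_1m+(1+4\delta_1^{-1})(1+2^j)\delta m\le\eta m .
\]
This proves the Claim.

\smallskip
\emph{Step 3: iteration.} Choose $N$ with $(1-20^{-j})^N\le\epsilon/2$. Put $\eta_N=\epsilon/8$, and define $\eta_{n-1}=\frac12\min\{\eta_n,\delta(\eta_n)\}$ for $n=N,\dots,1$. Then
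\[
\eta_0+\dots+\eta_{n-1}\le\delta(\eta_n),\qquad\eta_1+\dots+\eta_N\le\epsilon/4 .
\]
We prove the lemma with $\delta=\eta_0$.

Start with $\Omega'=\Omega$ and $R=T\res(E\setminus\Omega)$. In round $n$, apply the Claim with $\eta_n$. Then replace $\Omega'$ by $\Omega'\setminus\bigcup A_i$, and $R$ by $R-\sum(b_i-T\res A_i)$. This replaces $T'$ by the cycle $T'-\sum b_i$, and it increases the constant in \eqref{eq:R} by at most $\eta_n$. So the Claim applies in every round.

After $N$ rounds, \eqref{eq:round} shows that $\|T\|(\Omega')\le(\epsilon/2+\epsilon/4)m$, and that the errors $\M(b_i-T\res A_i)$ add up to at most $\epsilon m/4$. The sets $A_i$ from all rounds are disjoint. Hence $\theta\sum r_i^j\le m$, and we take $\rho_i=4cr_i$.
\end{proof}

\begin{proof}[Lemma~\ref{lem:cut} in dimension $j<k$ implies Lemma~\ref{lem:fill} in dimension $j$]
Put $\epsilon'=\epsilon/(4c)$. Let $\delta'$ be given by Lemma~\ref{lem:cut} for $\epsilon'$, and set $\delta=\delta'(\epsilon'/4c)^j$. Note that $\delta\le\delta'/(4c)$. We may assume that $m=\M(Z)>0$ and that $\Omega\subset\spt Z$.

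If $\|Z\|(E\setminus\Omega)>\delta'm$, the filling from Definition~\ref{def:coning} already satisfies the required bound.

Otherwise \eqref{eq:thin} and \eqref{eq:background} hold with $\delta'$ and $\theta=(4c)^jm/(\epsilon'r)^j$. We obtain cycles $b_i$ of total mass at most $2m$, supported in balls of radius at most $\epsilon'r$ centred in $B(x,r)$. By Definition~\ref{def:coning} they have fillings in $B(x,2r)$ of total mass at most $2c\epsilon'rm$.

The remaining cycle $Z-\sum b_i$ is supported in $B(x,2r)$, and its mass is at most $\epsilon'm+\|Z\|(E\setminus\Omega)$. Fill it by Definition~\ref{def:coning} as well. The sum of all these fillings lies in $B(x,2cr)$ and has mass at most
\[
r\big(4c\epsilon'm+2c\,\|Z\|(E\setminus\Omega)\big).\qedhere
\]
\end{proof}

\subsection{The cut operation at a gap}
We now show that the hypotheses of Lemma~\ref{lem:cut} hold whenever the excess is almost constant from one density to its double.

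\begin{lemma}[Cut at a gap]\label{lem:gap}
For each $\epsilon\in(0,1)$ there is $\tau\in(0,1)$ with the following property. Let $T$ be a $k$-cycle, and suppose that
\begin{equation}\label{eq:gap}
m:=e(T,\theta)>0,\qquad e(T,2\theta)\ge(1-\tau)m .
\end{equation}
Then there are finitely many $k$-cycles $b_i$, supported in balls $B(x_i,\rho_i)$ centred in $\spt T$, such that the following hold with $T'=T-\sum_ib_i$:
\begin{enumerate}
\item $\sum_i\M(b_i)\le(1+\epsilon)m$ and $\M(T')\le\M(T)-(1-\epsilon)m$;
\item $\theta\sum_i\rho_i^k\le m$;
\item $e(T',\theta)\le\epsilon m$;
\item $\sum_ie(b_i,\theta')\le e(T,\theta')+\epsilon m$ for every $\theta'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be given by Lemma~\ref{lem:cut} for $j=k$ and $\epsilon/8$. Put
\[
\Gamma=\max\{\delta^{-1},2(4c)^k\},\qquad\tau=\min\{\delta/\Gamma,\epsilon/4\},\qquad\mu=\|T\|.
\]
By \eqref{eq:gap} there is a Borel set $\Omega\subset\spt T$ with
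\[
\mu(\Omega)-2\theta\,\Hc^k(\Omega)\ge(1-2\tau)m .
\]
On the other hand, $\mu(\Omega)-\theta\,\Hc^k(\Omega)\le m$. Hence
\[
\theta\,\Hc^k(\Omega)\le2\tau m,\qquad(1-2\tau)m\le\mu(\Omega)\le(1+2\tau)m .
\]
For any Borel set $A$, testing the excess on $A\cup\Omega$ gives
\begin{equation}\label{eq:outside}
\mu(A\setminus\Omega)\le m+\theta\,\Hc^k(A)+\theta\,\Hc^k(\Omega)-\mu(\Omega)\le2\tau m+\theta\,\Hc^k(A).
\end{equation}
So Lemma~\ref{lem:cut} applies with $2m$ and $\Gamma\theta$ in place of $m$ and $\theta$. It gives sets $A_i$ and cycles $b_i$ that satisfy (2), and for which
\[
\sum_i\M(b_i-T\res A_i)\le\epsilon m/4,\qquad
\M\big(T'-T\res(E\setminus\Omega)\big)\le\epsilon m/4 .
\]
Part (1) follows from these estimates and the bounds on $\mu(\Omega)$. Part (3) follows from \eqref{eq:outside} and Lemma~\ref{lem:excess}(1). Part (4) follows from Lemma~\ref{lem:excess}(1) and (2).
\end{proof}

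\subsection{Surgery algorithm and proof of Lemma~\ref{lem:surgery}}

\begin{proof}[Proof of Lemma~\ref{lem:surgery}]
Let $\eta=\epsilon/7$, and let $\tau$ be given by Lemma~\ref{lem:gap} for $\eta$. Choose $L$ with $(1-\tau)^L\le\eta$.

We may assume $T\ne0$. Put $T_0=T$. By Lemma~\ref{lem:excess}(4) we can choose $\vartheta_0$ with $e(T_0,\vartheta_0)\le\eta\,\M(T)$. Given $T_l$ and $\vartheta_l$, stop if $T_l=0$. Otherwise do the following.
\begin{enumerate}
\item[(i)] Let $n\ge1$ be the least integer for which \eqref{eq:gap} holds for $T_l$ at $\theta=2^{-n}\vartheta_l$. It exists by Lemma~\ref{lem:excess}(3). Put $\vartheta_{l+1}=2^{-n}\vartheta_l$ and $m_l=e(T_l,\vartheta_{l+1})$.
\item[(ii)] Apply Lemma~\ref{lem:gap} at this density. Output the cycles $b_i$, each with the number $\theta_i=2^{L+1}\vartheta_{l+1}$, and let $T_{l+1}$ be the remaining cycle.
\end{enumerate}

By Lemma~\ref{lem:gap}(1),
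\[
\sum_lm_l\le\frac{\M(T)}{1-\eta}\le2\,\M(T).
\]
So the output cycles have total mass at most $\frac{1+\eta}{1-\eta}\M(T)\le(1+\epsilon)\M(T)$. This is part (1). Part (2), with $\Theta=2^{L+2}$, follows from Lemma~\ref{lem:gap}(2).

For part (3), we claim that
\begin{equation}\label{eq:twocases}
e(T_l,2^{L+1}\vartheta_{l+1})\le\eta m_l+e(T_l,\vartheta_l).
\end{equation}
If $n\le L$, this holds because $2^{L+1}\vartheta_{l+1}\ge\vartheta_l$. If $n>L$, the minimality of $n$ gives $e(T_l,2\theta)\le(1-\tau)e(T_l,\theta)$ at each of the densities $\theta=2\vartheta_{l+1},\dots,2^L\vartheta_{l+1}$. The left side of \eqref{eq:twocases} is then at most $(1-\tau)^Lm_l$.

Lemma~\ref{lem:gap}(3) gives $e(T_{l+1},\vartheta_{l+1})\le\eta m_l$. Together with Lemma~\ref{lem:gap}(4) and \eqref{eq:twocases}, this yields
\[
\sum_ie(b_i,\theta_i)\le\sum_l\big(2\eta m_l+e(T_l,\vartheta_l)\big)\le3\eta\sum_lm_l+\eta\,\M(T)\le\epsilon\,\M(T).
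\]

It remains to see that nothing is left over if the algorithm does not stop. In that case $T_l$ converges in mass to some $T_\infty$, and
\[
e(T_\infty,\vartheta_l)\le\eta m_{l-1}+\M(T_\infty-T_l)\to0 .
\]
Since $\vartheta_l\to0$, Lemma~\ref{lem:excess}(3) shows that $T_\infty=0$.
\end{proof}

\section{Truncation of cycles}\label{sec:trunc}

We now correct a cycle so that it satisfies a size condition exactly, at a cost proportional to its excess.

\begin{lemma}[Truncation]\label{lem:trunc}
There are $C_1\ge1$ and $\gamma\in(0,1]$, depending only on $k$ and $c$, with the following property. Let $b$ be a $k$-cycle supported in $B(x_0,\rho)$, let $\theta>0$, and put $m=e(b,\theta)$. Then there is a $k$-cycle $b'$ such that
\[
\spt b'\subset B\big(x_0,\rho+C_1(m/\theta)^{1/k}\big),\qquad\M(b-b')\le C_1m,
\]
and, for all Borel sets $A$,
\begin{equation}\label{eq:trunc}
\|b'\|(A)\le C_1\Big(\theta\,\Hc^k(A)+m^{1-\gamma}\big(\theta\,\Hc^k(A)\big)^{\gamma}\Big).
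\end{equation}
In the two settings of Theorem~\ref{thm:morrey} one can take $\gamma=1$, with $C_1$ depending only on $k$.
\end{lemma}

If $m=0$ we take $b'=b$. In the rest of this section we assume $m>0$.

\subsection{Spaces with cones}
\begin{proof}[Proof of Lemma~\ref{lem:trunc} in the general case]
Let $\tau$ be given by Lemma~\ref{lem:gap} for $\epsilon=1/2$, and choose $N$ with $(1-\tau)^N\le1/2$. Starting from $b^{(0)}=b$, we construct cycles $b^{(n)}$ with
\[
e(b^{(n)},2^{Nn}\theta)\le2^{-n}m .
\]
If $e(b^{(n)},2^{N(n+1)}\theta)\le2^{-n-1}m$, put $b^{(n+1)}=b^{(n)}$. Otherwise \eqref{eq:gap} must hold for $b^{(n)}$ at one of the densities $2^{Nn+i}\theta$ with $0\le i<N$. Apply Lemma~\ref{lem:gap} there, and let $b^{(n+1)}$ be the remaining cycle. It satisfies the required bound by part (3) of that lemma.

By parts (1) and (2), this step changes the cycle by at most $2^{1-n}m$ in mass, and it enlarges the radius of the supporting ball by at most $(2^{-n}m/\theta)^{1/k}$. So $b^{(n)}$ converges in mass to a cycle $b'$ with the required support, and $\M(b'-b^{(n)})\le2^{2-n}m$. Hence $e(b',2^{Nn}\theta)\le5\cdot2^{-n}m$ for every $n$. It follows that
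\[
\|b'\|(A)\le t\theta\,\Hc^k(A)+10\,m\,t^{-1/N}\quad\text{for all }t\ge1 .
\]
Put $u=\theta\,\Hc^k(A)$. Take $t=1$ if $u\ge m$, take $t=(m/u)^{N/(N+1)}$ if $0<u<m$, and let $t\to\infty$ if $u=0$. This gives \eqref{eq:trunc} with $\gamma=1/(N+1)$.
\end{proof}

\subsection{The scale of concentration}
To reach $\gamma=1$ we regularize $b$ at a scale that varies from point to point. In the rest of this section, $C$ denotes constants that depend only on $k$.

Put $\mu=\|b\|$, $\kappa=1/(8k)$ and $r_*=(m/\theta)^{1/k}$. Call a ball $B(y,r)$ \emph{heavy} if $\mu(B(y,r))>2\theta r^k$. Testing the excess on a union of disjoint heavy balls shows that their radii satisfy $\sum r_i^k\le r_*^k$. Define
\[
s(x)=\sup\big\{(r-\kappa\,d(x,y))_+:B(y,r)\text{ heavy}\big\},\qquad U=\{s>0\},
\]
with $s=0$ if no ball is heavy. The function $s$ is $\kappa$-Lipschitz and at most $r_*$. The open set $U$ lies within distance $Cr_*$ of $\spt b$. By the definition of $s$,
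\begin{equation}\label{eq:light}
\mu(B(x,r))\le2\theta r^k\quad\text{whenever }r>s(x).
\end{equation}

The covering lemma gives disjoint heavy balls $B(y_i,r_i)$ such that the balls $B(y_i,(2/\kappa+3)r_i)$ cover $U$. Therefore $\theta\,\Hc^k(U)\le Cm$, and
\begin{equation}\label{eq:muU}
\mu(U)\le m+\theta\,\Hc^k(U)\le Cm .
\end{equation}

In both settings we construct a cycle $b'$, supported within distance $Cr_*$ of $\spt b$, such that
\begin{equation}\label{eq:goal}
\M(b-b')\le C\mu(U),\qquad\|b'\|(B(x,r))\le C\theta r^k\quad\text{for all }x,r .
\end{equation}
By \eqref{eq:muU}, this proves Lemma~\ref{lem:trunc} with $\gamma=1$.

\subsection{Banach spaces}
It is enough to average in $k$ directions, however large the dimension of the space is.

\begin{proof}[Proof of \eqref{eq:goal} in setting \textup{(a)}]
If $\dim E<k$, then $b=0$ by (F3). Otherwise fix a $k$-dimensional subspace $V$, and let $\mathbf P$ be normalized Lebesgue measure on its unit ball. Put
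\[
\phi_v(x)=x+s(x)v,\qquad b'=\int(\phi_v)_\#b\,d\mathbf P(v).
\]
The maps $\phi_v$ are $2$-Lipschitz and move points by at most $r_*$. By dominated convergence and (F2), $b'$ is a normal cycle with the required support, and
\[
\|b'\|\le2^k\int(\phi_v)_\#\mu\,d\mathbf P(v).
\]
Each $\phi_v$ is the identity outside $U$. So (F2) gives $\M(b-b')\le(1+2^k)\mu(U)$.

Fix a ball $B(z,r)$, and put $t=\max\{r,s(z)\}$. Suppose that $\phi_v(x)\in B(z,r)$ for some $v$ in the unit ball of $V$. Then $|x-z|\le r+s(x)$, and so
\begin{equation}\label{eq:scompare}
|s(x)-s(z)|\le\kappa\,(r+s(x)).
\end{equation}
This gives $s(x)\le2t$ and $|x-z|\le3t$. By \eqref{eq:light}, the set of such points $x$ has $\mu$-measure at most $2\theta(3t)^k$. If $t=r$, the ball estimate in \eqref{eq:goal} follows.

If $t=s(z)>r$, then \eqref{eq:scompare} also gives $s(x)\ge t/2$. For fixed $x$, the vectors $v$ with $\phi_v(x)\in B(z,r)$ then lie in a ball of $V$ of radius $4r/t$. This ball has probability at most $(4r/t)^k$. Hence
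\[
\|b'\|(B(z,r))\le2^k(4r/t)^k\cdot2\theta(3t)^k=C\theta r^k.\qedhere
\]
\end{proof}

\subsection{Hadamard spaces}
Here we regularize by minimization, which preserves integer multiplicities.

\begin{proof}[Proof of \eqref{eq:goal} in setting \textup{(b)}]
For an integral $(k+1)$-current $W$ put
\[
|W|_s=\int\frac{d\|W\|}{s},\qquad\Psi(W)=\M(b-\partial W)+|W|_s,
\]
with the convention $1/0=\infty$. If $\Psi(W)\le\Psi(0)=\M(b)$, then $W$ is supported in the compact set $\overline U$, and $\M(W)$ and $\M(\partial W)$ are bounded. Since
\[
|W|_s=\int_0^\infty\|W\|(\{s<1/t\})\,dt,
\]
the functional $\Psi$ is lower semicontinuous. By (F5) it has a minimizer $W$. Put $b'=b-\partial W$. This cycle is supported in $\spt b\cup\overline U$.

\smallskip
\emph{Step 1: the change in mass.} By (F4),
\[
\int_0^\infty\M(\langle W,s,t\rangle)\,\frac{dt}{t}\le\kappa|W|_s<\infty .
\]
So the slices tend to zero in mass along some sequence $t\to0$. The currents $W\res\{s\le t\}$ also tend to zero in mass. The definition of the slice now gives $(\partial W)\res\{s=0\}=0$. Thus $b'=b$ outside $U$. Since $\M(b')\le\M(b)$, we get $\|b'\|(U)\le\mu(U)$, and so $\M(b-b')\le2\mu(U)$.

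\smallskip
\emph{Step 2: large balls.} Fix $x$, write $B_r=B(x,r)$, and put
\[
h(r)=\|b'\|(B_r)+|W\res B_r|_s .
\]
This function is bounded and non-decreasing. Compare $W$ with $W-W\res B_r$. The corresponding cycle is
\[
b'\res(E\setminus B_r)+b\res B_r+\langle W,d(x,\cdot),r\rangle .
\]
By minimality and (F4), for almost every $r$,
\[
h(r)\le\mu(B_r)+\M(\langle W,d(x,\cdot),r\rangle)\le\mu(B_r)+(s(x)+\kappa r)\,h'(r).
\]
For almost every $r>s(x)/\kappa$, we deduce from \eqref{eq:light} that
\[
h(r)\le2\theta r^k+\frac{r}{4k}\,h'(r).
\]
Hence $u(r)=h(r)-4\theta r^k$ satisfies $u'\ge4ku/r$. The singular part of its derivative is non-negative, so $r^{-4k}u(r)$ is non-decreasing in this range. Since $h$ is bounded, $u$ is eventually negative, and so it is never positive in this range. By the monotonicity of $h$, we conclude that
\begin{equation}\label{eq:large}
\|b'\|(B_r)\le4\kappa^{-k}\theta r^k\quad\text{for all }r>0\text{ with }r\ge s(x).
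\end{equation}

\smallskip
\emph{Step 3: small balls.} Suppose that $s(x)>0$, and put $f(r)=\|b'\|(B_r)$. For almost every $r<s(x)$, (F4) and \eqref{eq:sharpcone} show that $\partial(b'\res B_r)$ bounds an integral current $S$ in $B_r$ with $\M(S)\le\frac rkf'(r)$. By \eqref{eq:sharpcone} again, the cycle $b'\res B_r-S$ bounds an integral current $Y$ in $B_r$ with $\M(Y)\le\frac r2(f(r)+\M(S))$.

On $B_r$ we have $s\ge s(x)/2$. So, with $q=r/s(x)$,
\[
|Y|_s\le q\,(f(r)+\M(S)).
\]
Comparing $W$ with $W+Y$ gives $f(r)\le\M(S)+|Y|_s$. Therefore $(1-q)f\le(1+q)\frac rkf'$, and
\[
f'(r)\ge\Big(\frac kr-\frac{2k}{s(x)}\Big)f(r).
\]
Thus $e^{2kr/s(x)}r^{-k}f(r)$ is non-decreasing on $(0,s(x)]$. Together with \eqref{eq:large} at $r=s(x)$, this gives $f(r)\le C\theta r^k$ for $r\le s(x)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:morrey}]
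Let $C_1$ and $\gamma$ be given by Lemma~\ref{lem:trunc}. In the settings of Theorem~\ref{thm:morrey} we take $\gamma=1$, and then $c$ and $C_1$ depend only on $k$. Choose $\eta\in(0,1/C_1)$ so small that
\[
\frac{1+(C_1+2)\eta}{1-C_1\eta}\le1+\epsilon .
\]
Apply Lemma~\ref{lem:surgery} to $T$ with $\eta$, and put $m_i=e(b_i,\theta_i)$. Let $b_i'$ be the cycle obtained from $b_i$ and $\theta_i$ by Lemma~\ref{lem:trunc}. Define
\[
\lambda_i=\M(b_i)+C_1m_i+\frac\eta\Theta\,\theta_i\rho_i^k,\qquad
a_i=\frac{b_i'}{\lambda_i},\qquad
\rho_i'=\rho_i+C_1(m_i/\theta_i)^{1/k}.
\]

Then $\M(a_i)\le1$, and $a_i$ is supported in a ball of radius $\rho_i'$. Moreover, $m_i\le\lambda_i$ and
\[
\theta_i(\rho_i')^k\le\Lambda'\lambda_i,\qquad\text{where }\Lambda'=2^k(\Theta/\eta+C_1^k).
\]
Let $A$ be a Borel set, and put $h=\Hc^k(A)/(\rho_i')^k$. If $h\le1$, then \eqref{eq:trunc} gives
\[
\|a_i\|(A)\le C_1\big(\Lambda'h+(\Lambda'h)^\gamma\big)\le2C_1\Lambda'h^\gamma .
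\]
If $h>1$, the same bound follows from $\M(a_i)\le1$. So $a_i$ is a $(\gamma,\Lambda)$-atom with $\Lambda=2C_1\Lambda'$.

By Lemmas~\ref{lem:surgery} and~\ref{lem:trunc},
\[
\sum_i\lambda_i\le\big(1+(C_1+2)\eta\big)\M(T),\qquad
\M\Big(T-\sum_i\lambda_ia_i\Big)\le C_1\eta\,\M(T).
\]
The remainder $T-\sum\lambda_ia_i$ is again a cycle, by (F1). Apply the same construction to it, and continue. The remainders tend to zero in mass. By the choice of $\eta$, the sum of all the coefficients is at most $(1+\epsilon)\M(T)$. Each term $\lambda_ia_i=b_i'$ is a cycle of the chosen class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Embed $E$ isometrically in a separable Banach space $X$. Theorem~\ref{thm:morrey}(a), with $\epsilon=1$, gives $T=\sum\lambda_ia_i$ in $X$ with $\sum\lambda_i\le2\M(T)$.

Let $f$ and $\pi=(\pi_1,\dots,\pi_k)$ be admissible for $F_T(x,r)$. Extend them to $X$ with the same bounds, and multiply the extension of $f$ by a cutoff. We obtain an extension of $f$ that vanishes outside $B(x,2r)$ and satisfies $|f|\le1$ and $\Lip f\le2/r$.

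Let $a$ be one of the atoms, supported in $B(x_0,\rho)$, and put $D=|x-x_0|$. The number $a(f,\pi)$ vanishes unless $D\le2r+\rho$. By \eqref{eq:morrey} it is at most $\Lambda(2r/\rho)^k$ in absolute value. Since $\partial a=0$, we have $a(1,\pi)=0$, and hence
\[
|a(f,\pi)|=|a(f-f(x_0),\pi)|\le2\rho/r .
\]
Therefore $F_T\le\sum_i\lambda_iG_{a_i}$, where
\[
G_a(x,r)=\min\big\{\Lambda(2r/\rho)^k,\ 2\rho/r\big\}\,\mathbf 1_{\{D\le2r+\rho\}} .
\]

If $D>2\rho$, only radii $r\ge D/4$ contribute. Treating this case and the case $D\le2\rho$ separately, we find
\[
\sup_{r>0}\frac{G_a(x,r)}{r^k}\le\frac{C(k)\,\rho}{(\rho+D)^{k+1}},\qquad
\int_0^\infty\frac{G_a(x,r)}{r^s}\,\frac{dr}r\le\frac{C(k,s)\,\rho}{(\rho+D)^{s+1}} .
\]
A ball of radius $t$ in $X$ has $\nu$-measure at most $(2t)^s\|\nu\|_{\mathcal M^s}$. Summing over dyadic annuli gives
\[
\int_E\frac{\rho\,d\nu(x)}{(\rho+|x-x_0|)^{s+1}}\le C(k)\,\|\nu\|_{\mathcal M^s}\qquad(0<s\le k).
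\]
Summing over the atoms proves \eqref{eq:maximal} and \eqref{eq:trace}.
\end{proof}

\appendix

\section{A space with cones and without Morrey atoms}\label{app}

Let $k\ge2$ and $0<\beta<1$. Choose a smooth positive function $\varphi$ on $(0,\pi)$ with $\varphi(t)=t^\beta$ for $t\le1$ and $\varphi(t)=\sin t$ for $t\ge2$. Let $E$ be the completion of $(0,\pi)\times S^{k-1}$ with the metric $dt^2+\varphi(t)^2g_{S^{k-1}}$. This is a topological $k$-sphere, smooth except at the pole $p$ where $t=0$.

We check that $E$ has cones below dimension $k$, for both classes of chains. Consider first a ball $B(x,r)$ with $r\le1/100$. If $d(x,p)\le10r$, use the contraction $(t,\omega)\mapsto(\lambda t,\omega)$, $0\le\lambda\le1$. It is $1$-Lipschitz near $p$ because $\varphi$ is increasing there, and it moves the points of the ball at speed at most $11r$. If $d(x,p)>10r$, the ball lies in a set that is uniformly bi-Lipschitz to a Euclidean ball of radius comparable to $r$. In both cases Section~\ref{sec:cones} gives the required filling.

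For $r>1/100$ it suffices to fill each cycle of dimension less than $k$ by a chain of comparable mass. Choose a Lipschitz function $\psi$ with $0\le\psi(t)\le t$, with $\psi(t)=0$ for $t\le1/2$, and with $\psi(t)=t$ for $t\ge1$. The map $(t,\omega)\mapsto(\psi(t),\omega)$ is Lipschitz homotopic to the identity. It is also a composition of Lipschitz maps $E\to S^k\to E$ through the round sphere. In the round sphere, such fillings exist by the deformation theorem \cite[4.2.9]{Fed}.

Now let $T$ be the fundamental cycle of $E$. By (F3) and the constancy theorem on $E\setminus\{p\}$, every normal $k$-cycle in $E$ is a multiple of $T$. For $r\le1$, the mass $\|T\|(B(p,r))$ is a constant multiple of $r^{1+\beta(k-1)}$. So a non-zero $(\gamma,\Lambda)$-atom exists only if
\[
\gamma\le\frac{1+\beta(k-1)}{k}<1 .
\]

\end{document}
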